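\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{{\mathbb R}}
\newcommand{\norm}[1]{\lVert#1\rVert}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{coro}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]

\title{Curvature of metric spaces and the parallelogram law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Joharinad and Jost defined non-positive curvature of a metric space through the intersections of three balls, and they showed that complete $CAT(0)$ spaces satisfy their condition. We give a short, self-contained proof of this theorem. The required point is obtained by minimizing one strongly convex function on the product of the space with the Euclidean plane, and it is verified by two applications of the parallelogram law. The argument works unchanged for arbitrary families of balls. We also derive the $\sqrt2$-hyperconvexity of complete $CAT(0)$ spaces and the converse theorem for Riemannian manifolds.
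\end{abstract}

\section*{Introduction}
An upper bound for the sectional curvature of a Riemannian manifold can be recognized from distances alone, and this makes such bounds meaningful for metric spaces. Alexandrov's $CAT(0)$ condition does this by comparing geodesic triangles with Euclidean ones. Joharinad and Jost \cite{JJ} proposed a condition that needs no geodesics. They place three balls at the vertices of a triangle, with radii adding up to the side lengths, and ask by what factor the radii must be increased before the balls share a point. The curvature is non-positive if this factor never exceeds the one for the Euclidean triangle with the same sides. Their main comparison theorem \cite[Theorem 3.2]{JJ} says that every complete $CAT(0)$ space has this property.

The proof in \cite{JJ} rests on the Kirszbraun theorem of Lang and Schroeder \cite{LS}, which extends $1$-Lipschitz maps from spaces of curvature bounded below to spaces of curvature bounded above. Alexander, Kapovitch and Petrunin \cite{AKP} simplified that theory, and their paper offers two routes to the statement needed here. The first, for three points, uses Reshetnyak's majorization theorem, which supplies a $1$-Lipschitz map on the whole solid comparison triangle. The second, for finitely many points, separates a point from a convex set of vectors of squared distances by a hyperplane, and then applies the first variation formula and angle comparison at a barycenter. For Euclidean targets \cite{Kirszbraun}, the classical short argument of Schoenberg \cite{Schoenberg} minimizes the largest ratio of distances and locates the minimizer in the convex hull of the points where that ratio is attained; see Gutev \cite{Gutev} for a recent account.

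The proof below needs no majorization, separation, angles or convex hulls, and it has no case distinctions. Let $x_1,x_2,x_3$ be points of a complete $CAT(0)$ space $X$, and let $u_1,u_2,u_3\in\R^2$ be the vertices of a comparison triangle, placed so that its optimal center is the origin. We minimize
\[
\max_i\big\{d(x,x_i)^2+\norm{z+u_i}^2-2\norm{u_i}^2\big\}
\]
over $(x,z)\in X\times\R^2$ and compare the minimum with the value at $(x_j,u_j)$. This shows at once that the $X$-component $m$ of the minimizer satisfies $d(m,x_j)\le\norm{u_j}$ for every $j$, which is all that the theorem requires.

The function has its origin in convex analysis. Simons and Z\u{a}linescu \cite{SZ} studied maximal monotone operators by adding a quadratic term to the Fitzpatrick function \cite{Fitzpatrick}. Reich and Simons \cite{RS} proved Kirszbraun's theorem in Hilbert spaces from an analogue of that function and Fenchel duality. Explicit extensions between Hilbert spaces were found by Bauschke and Wang \cite{BW} and by Azagra, Le Gruyer and Mudarra \cite{ALM}. Closest to our construction is the work of Murari, Furuya and Sch\"onlieb \cite[Proposition 2.2]{MFS}, who rewrite the formula of \cite{ALM} for finite Euclidean data as a proximal problem. For Euclidean $X$, their problem is ours up to a change of variables. These works use the linear structure of the target. Our contribution is to write the function in terms of distances and to verify the conclusion from strong convexity alone, so that the target may be any complete $CAT(0)$ space.

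The proof of the main theorem consists of Section \ref{balls} and the few lines following Theorem \ref{main}. The remainder of the paper contains further consequences.

\section{Intersection of balls}\label{balls}
Geodesics are shortest curves parametrized on $[0,1]$ proportionally to arc length, and $B(x,r)$ denotes a closed ball. The only property of a $CAT(0)$ space $(X,d)$ that we use is the inequality
\begin{equation}\label{cat}
d(p,c(t))^2\le(1-t)\,d(p,c(0))^2+t\,d(p,c(1))^2-t(1-t)\,d(c(0),c(1))^2
\end{equation}
for all points $p$, geodesics $c$ and $t\in[0,1]$. In a Hilbert space this is an identity. Thus \eqref{cat} just says that the distance from a vertex to a point of the opposite side is at most the corresponding distance in the comparison triangle.

\begin{defi}
A function $F:Y\to(-\infty,\infty]$ on a geodesic space $(Y,D)$ is \emph{strongly convex} if
\begin{equation}\label{sc}
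F(c(t))\le(1-t)F(c(0))+tF(c(1))-t(1-t)D(c(0),c(1))^2
\end{equation}
for all geodesics $c$ and all $0<t<1$.
\end{defi}
\noindent This property is preserved by adding constants and by taking suprema. Let $H$ be a real Hilbert space, and give $X\times H$ the metric
\[
D((x,z),(x',z'))^2=d(x,x')^2+\norm{z-z'}^2.
\]
Its geodesics are the pairs of geodesics of the factors. Adding \eqref{cat} for the two factors shows that the squared distance from any point of $X\times H$ is strongly convex.

The next fact is standard, see for instance \cite{Sturm}. We include its proof.

\begin{lemma}\label{min}
Let $(Y,D)$ be a complete geodesic space. Let $F$ be strongly convex, lower semicontinuous, bounded below and finite somewhere. Then there is $P\in Y$ with
\begin{equation}\label{growth}
F(Q)\ge F(P)+D(P,Q)^2\quad\text{for all }Q\in Y.
\end{equation}
\end{lemma}
\begin{proof}
For $t=\frac12$, \eqref{sc} gives $D(Q,Q')^2\le2F(Q)+2F(Q')-4\inf F$. Hence a minimizing sequence is Cauchy, and its limit $P$ minimizes $F$. If $c$ runs from $P$ to $Q$, then $F(P)\le F(c(t))$ and \eqref{sc} give $F(Q)\ge F(P)+(1-t)D(P,Q)^2$. Let $t\to0$.
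\end{proof}

We now come to the central step. Its statement is a case of the theorem of Lang and Schroeder \cite{LS}, and our concern is the proof.

\begin{lemma}\label{key}
Let $X$ be a complete $CAT(0)$ space and $H$ a Hilbert space. Let $x_i\in X$ and $u_i\in H$, for $i$ in a non-empty set $I$, satisfy $d(x_i,x_j)\le\norm{u_i-u_j}$ for all $i,j$. Then there is $m\in X$ with $d(m,x_j)\le\norm{u_j}$ for all $j\in I$.
\end{lemma}
\begin{proof}
On $X\times H$, put
\begin{equation}\label{F}
F(x,z):=\sup_{i\in I}\big\{d(x,x_i)^2+\norm{z+u_i}^2-2\norm{u_i}^2\big\}.
\end{equation}
The $i$th term is the squared distance from $(x_i,-u_i)$ minus a constant. So $F$ is strongly convex, lower semicontinuous and bounded below. By the hypothesis and the parallelogram law,
\[
F(x_j,u_j)\le\sup_{i\in I}\big\{\norm{u_j-u_i}^2+\norm{u_j+u_i}^2-2\norm{u_i}^2\big\}=2\norm{u_j}^2.
\]
Let $P=(m,w)$ be the point from Lemma \ref{min}. Apply \eqref{growth} with $Q=(x_j,u_j)$, and bound $F(m,w)$ from below by its $j$th term:
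\begin{align*}
2\norm{u_j}^2&\ge F(m,w)+d(m,x_j)^2+\norm{w-u_j}^2\\
&\ge2d(m,x_j)^2+\norm{w+u_j}^2+\norm{w-u_j}^2-2\norm{u_j}^2\\
&=2d(m,x_j)^2+2\norm{w}^2.\qedhere
\end{align*}
\end{proof}

\section{Upper curvature bounds}\label{upper}
For points $x_1,x_2,x_3$ of a metric space $(X,d)$, the Gromov products
\[
r_i=\tfrac12\big(d(x_i,x_j)+d(x_i,x_k)-d(x_j,x_k)\big),\qquad\{i,j,k\}=\{1,2,3\},
\]
are the radii with $r_i+r_j=d(x_i,x_j)$ for $i\ne j$. One sets
\[
\rho(x_1,x_2,x_3):=\inf_{x\in X}\max_{i=1,2,3}\frac{d(x,x_i)}{r_i}.
\]
Vanishing radii are excluded in \cite{JJ}. They may be admitted here by reading $0/0$ as $0$ and $a/0$ as $\infty$ for $a>0$. A comparison triangle is a triple $\bar x_1,\bar x_2,\bar x_3\in\R^2$ with $\norm{\bar x_i-\bar x_j}=d(x_i,x_j)$. It has the same radii $r_i$, and its $\rho$ is computed in $\R^2$.

\begin{defi}[\cite{JJ}]\label{npc}
A metric space has \emph{non-positive curvature} if
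\[
\rho(x_1,x_2,x_3)\le\rho(\bar x_1,\bar x_2,\bar x_3)
\]
for all triples of its points and their comparison triangles.
\end{defi}

\begin{theo}[{\cite[Theorem 3.2]{JJ}}]\label{main}
If $X$ is a complete $CAT(0)$ space, then $X$ satisfies Definition \ref{npc}.
\end{theo}
\begin{proof}
Given $y\in\R^2$, apply Lemma \ref{key} with $u_i=\bar x_i-y$. It yields $m\in X$ with $d(m,x_i)\le\norm{y-\bar x_i}$ for $i=1,2,3$. Hence
\[
\rho(x_1,x_2,x_3)\le\max_i\frac{d(m,x_i)}{r_i}\le\max_i\frac{\norm{y-\bar x_i}}{r_i}.
\]
Take the infimum over $y$.
\end{proof}
\noindent The values of the $r_i$ played no role, so the comparison holds for any choice of radii.

Other choices of the vectors $u_i$ give universal enlargement factors. Part a) below is the $\sqrt2$-hyperconvexity of \cite[Theorem 3.1]{JJ}, obtained here without a reduction to finite families. Part b) is also known, and it will be used for $X=\R^2$.

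\begin{coro}\label{hyper}
Let $\{B(x_i,r_i)\}_{i\in I}$ be balls in a complete $CAT(0)$ space with $d(x_i,x_j)\le r_i+r_j$ for all $i,j$.
\begin{enumerate}
\item[a)] The balls $B(x_i,\sqrt2\,r_i)$ have a common point.
\item[b)] If $I=\{1,2,3\}$, the balls $B(x_i,\frac2{\sqrt3}r_i)$ have a common point.
\end{enumerate}
\end{coro}
\begin{proof}
For a), take $u_i=\sqrt2\,r_ie_i$ with orthonormal vectors $e_i\in\ell^2(I)$. For $i\neq j$,
\[
\norm{u_i-u_j}^2=(r_i+r_j)^2+(r_i-r_j)^2.
\]
For b), take $u_i=\frac2{\sqrt3}r_iv_i$ with unit vectors $v_i\in\R^2$ at mutual angles $2\pi/3$. For $i\neq j$,
\[
\norm{u_i-u_j}^2=\tfrac43(r_i^2+r_ir_j+r_j^2)=(r_i+r_j)^2+\tfrac13(r_i-r_j)^2.
\]
In both cases Lemma \ref{key} applies.
\end{proof}

We turn to the converse for Riemannian manifolds $(N,g)$. For this we need the classical expansion of the distance function, see \cite{Meyer} or \cite[Section 2.1]{HMS}. If unit vectors $v,w\in T_pN$ enclose the angle $\theta$ and span a plane of sectional curvature $K$, then, as $t\to0$,
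\begin{equation}\label{taylor}
d(\exp_ptv,\exp_ptw)^2=2(1-\cos\theta)\,t^2-\tfrac13K\sin^2\!\theta\;t^4+O(t^5).
\end{equation}

\begin{theo}[{\cite[Theorem 3.3]{JJ}}]\label{converse}
A complete Riemannian manifold $(N,g)$ that satisfies Definition \ref{npc} has sectional curvature $\le0$.
\end{theo}
\begin{proof}
Fix a plane in $T_pN$, with sectional curvature $K$. Choose unit vectors $v_1,v_2,v_3$ in it with $v_1+v_2+v_3=0$, and put $x_i=\exp_ptv_i$ for small $t>0$. By \eqref{taylor}, $d(x_i,x_j)^2=3t^2-\frac14Kt^4+O(t^5)$ for $i\ne j$. Therefore
\begin{equation}\label{radii}
r_i=\frac{\sqrt3}2\,t\Big(1-\frac K{24}t^2+O(t^3)\Big),\qquad i=1,2,3.
\end{equation}

We claim that $\max_id(x,x_i)\ge t$ for all $x\in N$. The function $d^2$ is smooth near $(p,p)$, and the Hessian of $d(\cdot,p)^2$ at $p$ is $2g$. So there is $\delta>0$, smaller than the injectivity radius at $p$, such that $d(\cdot,q)^2$ is smooth with positive Hessian on $B(p,\delta)$ for every $q\in B(p,\delta)$. Let $2t<\delta$. For $x\notin B(p,\delta)$ the claim follows from the triangle inequality. Otherwise write $x=\exp_pw$ with $\norm w\le\delta$. Since the $v_i$ sum to zero, some $i$ has $\langle w,v_i\rangle\le0$. The function $h(s)=d(\exp_psw,x_i)^2$ is convex on $[0,1]$, with $h(0)=t^2$ and $h'(0)=-2t\langle w,v_i\rangle\ge0$. Hence $h(1)\ge t^2$, as claimed.

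The claim, the hypothesis and Corollary \ref{hyper} b) for $\R^2$ give
\[
\frac t{\max_ir_i}\le\rho(x_1,x_2,x_3)\le\rho(\bar x_1,\bar x_2,\bar x_3)\le\frac2{\sqrt3}.
\]
Thus $\max_ir_i\ge\frac{\sqrt3}2t$ for all small $t$, and \eqref{radii} forces $K\le0$.
\end{proof}

\section{Lipschitz extensions}\label{ext}
The proof in \cite{JJ} quotes from \cite{LS} the existence of a $1$-Lipschitz map defined on the whole plane. We did not need such a map, but the minimizers of Lemma \ref{key} form one as the origin varies. For Euclidean spaces and finite $A$, the following formula agrees with the extension of \cite{ALM} in the form given in \cite{MFS}.

\begin{theo}\label{extension}
Let $A$ be a non-empty subset of a Hilbert space $H$, let $X$ be a complete $CAT(0)$ space, and let $f:A\to X$ be $1$-Lipschitz. For every $y\in H$, the function
\[
F_y(x,z):=2\norm{z-y}^2+\sup_{a\in A}\big\{d(x,f(a))^2-\norm{z-a}^2\big\}
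\]
has a unique minimizer $(m_y,z_y)\in X\times H$, and $y\mapsto m_y$ is a $1$-Lipschitz extension of $f$.
\end{theo}
\begin{proof}
By the parallelogram law, $F_y(x,z)=F(x,z-y)$, where $F$ is the function \eqref{F} for $x_a=f(a)$ and $u_a=a-y$. By the proof of Lemma \ref{key}, the minimizer exists, satisfies \eqref{growth} and hence is unique, and $d(m_y,f(a))\le\norm{y-a}$ for all $a\in A$. In particular $m_a=f(a)$.

Let $(m,z)$ and $(m',z')$ be the minimizers for $y$ and $y'$. Apply \eqref{growth} to each of $F_y$ and $F_{y'}$, with the other minimizer as $Q$, and add. The suprema are finite at both points and cancel, which leaves
\[
4\langle z-z',y-y'\rangle\ge2d(m,m')^2+2\norm{z-z'}^2.
\]
Hence $d(m,m')^2\le2\langle z-z',y-y'\rangle-\norm{z-z'}^2\le\norm{y-y'}^2$.
\end{proof}

\section{Conclusions}
The passage from Alexandrov's condition to that of Joharinad and Jost requires only the strong convexity of the squared distance and the parallelogram law in the comparison space. The auxiliary variable $z$ replaces the barycentric weights of the earlier proofs. Since no weights have to be found, the number of balls is irrelevant, and the same computation gives the curvature comparison, $\sqrt2$-hyperconvexity and a Lipschitz extension.

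The argument does use the linear structure of the comparison space, through the reflection $u_i\mapsto-u_i$. It therefore does not recover the full theorem of \cite{LS}, in which the domain may be curved and the curvature bound may differ from zero. It would be interesting to find functions that play the role of \eqref{F} for spherical and hyperbolic comparison spaces.

\end{document}
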